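\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\restriction}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Countable Fr\'echet groups without $\gamma$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

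\begin{document}

\begin{abstract}
We show that if the real line is a union of $\aleph_1$ nowhere dense sets, then there is a countable Fr\'echet topological group which is not metrizable. Thus Borel's Conjecture, which excludes all examples of the form $C_p(X)$, implies a positive answer to Malykhin's Problem. The main theorem is proved in ZFC: every countable group admitting a nondiscrete group topology admits one of weight $\add(\cM)$ with Sakai's strong countable fan tightness and the Reznichenko property. This topology is Fr\'echet if $\fp=\add(\cM)$. Borel's Conjecture also yields a complete, separable, nonmetrizable locally convex space with the Fr\'echet--Urysohn property.
\end{abstract}

\maketitle

\section{Introduction}

All spaces and group topologies in this paper are Hausdorff. A space $Y$ is \emph{Fr\'echet} (or Fr\'echet--Urysohn) if each point in the closure of a set is the limit of a sequence from that set. Related properties are obtained by making selections. Suppose that $y\in\cl{C_n}$ for all $n\in\N$. If in every such situation there are points $y_n\in C_n$ converging to $y$, then $Y$ is \emph{strictly Fr\'echet}. If there are always points $y_n\in C_n$ with $y\in\cl{\{y_n:n\in\N\}}$, then $Y$ has \emph{strong countable fan tightness} \cite{Sakai}. Finally, $Y$ has the \emph{Reznichenko property} if whenever $y\in\cl{C}\sm C$, there is a sequence of pairwise disjoint finite subsets of $C$ such that each neighborhood of $y$ meets almost all of them. Here and below, \emph{almost all} means all but finitely many.

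The standard separable groups with these properties are the spaces $C_p(X)$ of continuous real-valued functions on a set of reals $X$, with the topology of pointwise convergence. $C_p(X)$ is metrizable only for countable $X$. It is Fr\'echet, and then strictly Fr\'echet, exactly when $X$ is a \emph{$\gamma$-set} \cite{GN}. It has strong countable fan tightness exactly when all finite powers of $X$ have Rothberger's property \cite{Sakai}. Adding the Reznichenko property amounts to requiring that these powers also have Hurewicz's property \cite{KS}. Repov\v{s}, Tsaban, and Zdomskyy \cite{RTZ} proved, under Martin's Axiom, that this conjunction does not imply Arhangel'ski\u{\i}'s property $\alpha_2$, and asked whether the implication is consistent.

These function spaces provide no examples in ZFC. \emph{Borel's Conjecture}, proved consistent by Laver \cite{Laver}, asserts that all strong measure zero sets are countable. It implies that for sets of reals $X$, every $C_p(X)$ with strong countable fan tightness is metrizable. For general groups, the central question was posed in 1978.

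\begin{prob}[Malykhin]\label{mal}
Is there a separable (equivalently, a countable) Fr\'echet group which is not metrizable?
\end{prob}

The answer is positive if $\aleph_1<\fp$. It is also positive if $\fp=\fb$ (Nyikos \cite{Ny92}), and Orenshtein and Tsaban \cite{OT} proved that there is then a $\gamma$-set of cardinality $\fp$. Examples have been obtained from weak diamond principles as well. On the other hand, Hru\v{s}\'ak and Ramos-Garc\'ia \cite{HR14} constructed a model where the answer is negative. Their forcing adds Cohen reals, and Borel's Conjecture fails in their model. It is natural to ask whether the two metrization theorems can be combined.

\begin{prob}\label{prob}\mbox{}
\begin{enumerate}
\item Is Borel's Conjecture consistent with a negative answer to Problem \ref{mal}?
\item Is it consistent that all countable groups with strong countable fan tightness and the Reznichenko property are metrizable?
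\end{enumerate}
\end{prob}

We answer both questions in the negative. The construction weakens the hypothesis $\fp=\fb$ in Nyikos's theorem to $\fp=\add(\cM)$, and also applies to locally convex spaces.

\section{The main theorem}

Let $\cM$ and $\cN$ be the ideals of meager and of null sets. We use the standard facts that $\add(\cM)$ is regular and that
$$\aleph_1\le\fp\le\add(\cM)=\min\{\fb,\cov(\cM)\}.$$
An \emph{interval partition} is a partition of $\N$ into finite intervals. If the increasing enumerations of a family of infinite subsets of $\N$ are bounded with respect to eventual domination, then there is an interval partition such that each set in the family meets almost all of its intervals. This applies to each family of fewer than $\fb$ infinite sets. These facts can be found in \cite{BJ, Blass}.

A group is \emph{topologizable} if it admits a nondiscrete group topology. For example, all infinite abelian groups are topologizable.

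\begin{thm}\label{main}
Each countable topologizable group $G$ has a group topology such that:
\begin{enumerate}
\item The weight of $G$ is $\add(\cM)$;
\item $G^\N$ has strong countable fan tightness and the Reznichenko property; and
\item If $\fp=\add(\cM)$, then $G^\N$ is strictly Fr\'echet.
\end{enumerate}
\end{thm}

The properties in (2) and (3) pass to subspaces, and thus to $G$. The weight in (1) is the first one for which (2) does not follow from cardinality considerations alone.

We first reduce Theorem \ref{main} to the existence of a certain ideal. We then construct this ideal when $\cov(\cM)<\fb$, which is the new case. In the remaining case it is obtained from known sets of reals.

Let $D$ be a countably infinite set and $\eps:D\to(0,\infty)$. The \emph{mass} of a set $A\sbst D$ is $\eps(A)=\sum_{d\in A}\eps(d)$. By a \emph{weighted ideal} we mean an ideal $\cI$ on such a set $D$, which contains all finite sets and consists of sets of finite mass. Its cofinality $\cof(\cI)$ is the least cardinality of a subfamily cofinal with respect to inclusion.

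A sequence $\{S_n\}_{n\in\N}$ of families of finite subsets of $D$ is \emph{admissible} for $\cI$ if for each $n$, all members of $S_n$ have mass at most $2^{-n}$, and each $A\in\cI$ is disjoint from some member of $S_n$. Note that whenever $s_n\in S_n$ for all $n$, the set $\bigcup_n s_n$ has finite mass, and each finite set is disjoint from almost all $s_n$. The following two properties of $\cI$ are named after their counterparts in \cite{GN}.
\begin{description}
\item[$(\gamma)$] For each admissible sequence $\{S_n\}_{n\in\N}$, there are $s_n\in S_n$ such that each $A\in\cI$ is disjoint from almost all $s_n$.
\item[$(*)$] For each admissible sequence $\{S_n\}_{n\in\N}$, there are $s_n\in S_n$ and an interval partition such that for each $A\in\cI$, almost every interval contains an $n$ with $s_n\cap A=\emptyset$.
\end{description}
Thus, $(\gamma)$ is $(*)$ with the partition into singletons.

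The reduction is a variant of the method of topologies determined by sequences \cite{PZ}. Nonmetrizable Fr\'echet topologies on prescribed countable groups were obtained earlier in \cite{HR12}, from $\aleph_1<\fp$ for topologizable groups and from an uncountable $\gamma$-set for abelian ones.

\begin{lem}\label{transfer}
Let $\cI$ be a weighted ideal of uncountable cofinality, and $G$ be a countable topologizable group. Then $G$ has a group topology of weight $\cof(\cI)$ such that:
\begin{enumerate}
\item If $\cI$ satisfies $(*)$, then $G^\N$ has strong countable fan tightness and the Reznichenko property; and
\item If $\cI$ satisfies $(\gamma)$, then $G^\N$ is strictly Fr\'echet.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $D=\N$. Each group topology on a countable group contains a metrizable one: close a countable family of neighborhoods of the identity $e$, with intersection $\{e\}$, under witnesses for the axioms of a neighborhood base. Thus, there is a metric $\rho$ generating a nondiscrete group topology on $G$. Enumerate $G=\{h_1,h_2,\dots\}$, and let
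$$\lambda(h)=\min\{2^{n_1+\dots+n_k} : k\ge 0,\ h=h_{n_1}\cdots h_{n_k}\}.$$
Then $\lambda\ge 1$, $\lambda(e)=1$, $\lambda(hh')\le\lambda(h)\lambda(h')$, and $\lambda$ is bounded only on finite sets.

A \emph{letter} with \emph{index} $i\in\N$ is a triple $(i,h,\pm1)$, where $h\in G$. Its \emph{cost} is $\lambda(h)\eps(i)$. A \emph{word} is a finite sequence of letters. The cost of a word is the sum of the costs of its letters, and its \emph{support} is the set of their indices. The mass of the support is at most the cost. Let $W_i$ be the set of words of cost less than $1$ whose indices are all smaller than $i$. This set is finite, and contains the empty word.

Once elements $g_i\in G$ are chosen, the letter $(i,h,\pm1)$ gets the \emph{value} $hg_i^{\pm1}h^{-1}$, and the value $v(w)$ of a word $w$ is the product of the values of its letters. Starting with $\delta_0=1$, choose $g_i\in G$ and then $\delta_{i+1}>0$, by induction on $i$, such that:
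\begin{enumerate}
\item[(a)] For each $w\in W_{i+1}$, deleting the letters with index $i$ moves $v(w)$ by $\rho$-distance at most $\delta_i$;
\item[(b)] $g_i\notin v[W_i]$; and
\item[(c)] $2\delta_{i+1}\le\delta_i$ and $2\delta_{i+1}<\rho(g_i,v[W_i])$.
\end{enumerate}
This is possible. For $w\in W_{i+1}$, $v(w)$ depends continuously on $g_i$, and deleting the letters with index $i$ amounts to substituting $e$ for $g_i$. Hence (a) holds for all $g_i$ in some neighborhood of $e$. As this neighborhood is infinite, (b) can be arranged too.

Deleting letters one index at a time, from the largest down, we obtain:
\begin{enumerate}
\item[(d)] If $w$ has cost less than $1$, then deleting all letters with index at least $i$ moves $v(w)$ by at most $2\delta_i$.
\end{enumerate}

For $A\in\cI$ and $0<r\le1$, let $U(A,r)$ be the set of values of words of cost less than $r$ whose support is disjoint from $A$. These sets are symmetric, contain $e$, and form a filter base. Moreover,
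$$U(A,r/2)\cdot U(A,r/2)\sbst U(A,r)\quad\text{and}\quad h\,U(A,r/\lambda(h))\,h^{-1}\sbst U(A,r).$$
By (d), $U(\{0,\dots,i-1\},1)$ lies within distance $2\delta_i$ of $e$. Therefore the sets $U(A,r)$ form a neighborhood base at $e$ of a Hausdorff group topology. Equip $G$ with this topology.

The character of $G$ is clearly at most $\cof(\cI)$. If $i\in A$, then by (d), each element of $U(A,1)$ is within distance $2\delta_{i+1}$ of $v[W_i]$, and thus $g_i\notin U(A,1)$ by (c). On the other hand, $g_i\in U(B,r)$ whenever $i\notin B$ and $\eps(i)<r$. Since $A$ has finite mass, it follows that
$$U(B,r)\sbst U(A,1)\quad\text{implies that}\quad A\sm B\text{ is finite}.$$
Hence the character of $G$ is exactly $\cof(\cI)$. As $G$ is countable, this is also its weight.

Now assume that the identity $\mathbf{e}$ of $G^\N$ is in the closure of each of the sets $C_n\sbst G^\N$. Say that $s$ is an \emph{$n$-support} of $y\in G^\N$ if there are words with values $y(0),\dots,y(n)$ and total cost at most $2^{-n}$, the union of whose supports is $s$. Let $S_n$ be the family of all $n$-supports of elements of $C_n$. For each $A\in\cI$, some element of $C_n$ has its first $n+1$ coordinates in $U(A,2^{-n}/(n+1))$. Thus, $\{S_n\}_{n\in\N}$ is admissible.

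Let $s_n\in S_n$ be provided by $(*)$ or by $(\gamma)$, and take $y_n\in C_n$ with $n$-support $s_n$. The first $m$ coordinates of $y_n$ are in $U(A,r)$ whenever $n\ge m$, $2^{-n}<r$, and $s_n\cap A=\emptyset$. In the case of $(\gamma)$, the points $y_n$ therefore converge to $\mathbf{e}$. In the case of $(*)$, with intervals $J_0,J_1,\dots$, each neighborhood of $\mathbf{e}$ meets almost all of the sets $F_j=\{y_n:n\in J_j\}$. This gives strong countable fan tightness.

For the Reznichenko property, let $\mathbf{e}\in\cl{C}\sm C$. By what we have just proved, we may assume that $C$ is countable. Enumerate it, and let $C_n$ be $C$ without its first $n$ elements. Each point then belongs to only finitely many of the resulting sets $F_j$, so a subsequence of these sets is pairwise disjoint.
\end{proof}

For small ideals, the two properties hold for standard reasons (compare \cite{GN, NSW}).

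\begin{lem}\label{small}
Let $\cI$ be a weighted ideal. If $\cof(\cI)<\add(\cM)$, then $\cI$ satisfies $(*)$. If $\cof(\cI)<\fp$, then $\cI$ satisfies $(\gamma)$.
\end{lem}
\begin{proof}
Fix a cofinal family $\cB\sbst\cI$ of cardinality $\cof(\cI)$, and an admissible sequence $\{S_n\}_{n\in\N}$.

Give each $S_n$ the discrete topology. For $B\in\cB$, the sequences with infinitely many terms disjoint from $B$ form a dense $G_\delta$ subset of the Polish space $\prod_nS_n$. If $|\cB|<\cov(\cM)$, then some $\{s_n\}_{n\in\N}$ belongs to all of these sets. If also $|\cB|<\fb$, there is an interval partition such that each of the infinite sets $\{n:s_n\cap B=\emptyset\}$, $B\in\cB$, meets almost all of its intervals.

Assume that $|\cB|<\fp$. For each $n$, the sets $\{s\in S_n:s\cap B=\emptyset\}\times\N$, $B\in\cB$, have an infinite pseudointersection. This gives a sequence $\{s_{n,k}\}_{k\in\N}$ in $S_n$ and numbers $f_B(n)$ such that $s_{n,k}\cap B=\emptyset$ for all $k\ge f_B(n)$. As $\fp\le\fb$, some $f\in\NN$ eventually dominates all $f_B$. Take $s_n=s_{n,f(n)}$.
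\end{proof}

The next lemma reaches the cofinality $\add(\cM)$. A selection made for an initial segment of the generators will automatically work for a final segment too, and countably many such selections can be glued together. Closing-off arguments of this type are familiar from $\Sigma$-products \cite{Noble} and from \cite{Ny92, OT}.

Call a sequence $\{A_\xi\}_{\xi<\kappa}$ of infinite subsets of $D$ of finite mass \emph{escaping} if for each $E\sbst D$ of finite mass, there is $\beta<\kappa$ such that $E\cap A_\xi$ is finite for all $\xi\ge\beta$. For $\beta\le\kappa$, let $\cI_\beta$ be the ideal generated by the finite sets and the sets $A_\xi$, $\xi<\beta$.

\begin{lem}\label{glue}
Assume that $\kappa=\add(\cM)<\fb$, and that $\{A_\xi\}_{\xi<\kappa}$ is escaping. Then $\cI_\kappa$ has cofinality $\kappa$ and satisfies $(*)$. If $\fp=\kappa$, then it satisfies $(\gamma)$.
\end{lem}
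\begin{proof}
Let $\cB$ be the family of all unions of a finite set with finitely many sets $A_\xi$. It is cofinal in $\cI_\kappa$, and $|\cB|\le\kappa$. The members of $\cI_\kappa$ have finite mass and $\kappa$ is regular, so given fewer than $\kappa$ of them, some $A_\xi$ has finite intersection with each. Thus, $\cof(\cI_\kappa)=\kappa$.

Let $\{S_n\}_{n\in\N}$ be admissible for $\cI_\kappa$, and hence for each $\cI_\beta$. Define ordinals $0=\beta_0<\beta_1<\dots<\kappa$ as follows. Given $\beta_i$, use Lemma \ref{small} to get $s^i_n\in S_n$, $n\in\N$, and an interval partition $P_i$, as in $(*)$ for the ideal $\cI_{\beta_i}$. If $\fp=\kappa$, let $P_i$ consist of singletons. The set $\bigcup_ns^i_n$ has finite mass. Choose $\beta_{i+1}>\beta_i$ such that it has finite intersection with $A_\xi$ for all $\xi\ge\beta_{i+1}$. Each of these sets $A_\xi$ is then disjoint from $s^i_n$ for almost all $n$.

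Fix $B\in\cB$. For almost all $i$, none of the finitely many indices $\xi$ used in forming $B$ is in $[\beta_i,\beta_{i+1})$. For such $i$, $B$ is the union of a member of $\cI_{\beta_i}$ and a set disjoint from almost all $s^i_n$. Thus, there is $f_B(i)$ such that each $J\in P_i$ with $\min J\ge f_B(i)$ contains an $n$ with $s^i_n\cap B=\emptyset$. Let $f_B(i)=0$ for the other $i$. Since $\kappa<\fb$, there is a strictly increasing $f\in\NN$ eventually dominating all $f_B$, $B\in\cB$.

Choose $J_i\in P_i$ with $f(i)\le\min J_i$ and $\max J_i<\min J_{i+1}$. Let $s_n=s^i_n$ for $n\in J_i$, and choose $s_n\in S_n$ arbitrarily for the remaining $n$. For each $B\in\cB$, almost every $J_i$ contains an $n$ with $s_n\cap B=\emptyset$. Enlarging the intervals $J_i$ to an interval partition, we obtain $(*)$.

If $\fp=\kappa$, let instead $s_n=s^i_n$ for $f(i)\le n<f(i+1)$, the first $f(0)$ choices being arbitrary. Then each $B\in\cB$ is disjoint from almost all $s_n$.
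\end{proof}

Escaping sequences will be obtained from the following characterization of $\cov(\cM)$ (see also \cite[Section 2.4]{BJ}).

\begin{thm}[Bartoszy\'nski \cite{Bar}]\label{bar}
There is a family $R\sbst\NN$ of cardinality $\cov(\cM)$ such that for each $g\in\NN$, some $r\in R$ satisfies $r(m)\neq g(m)$ for almost all $m$.
\end{thm}

The idea is to let the points of $D$ be finite lists of guesses for pieces of the members of $R$. A set of finite mass makes too few guesses to succeed for all of $R$. For an initial segment of $R$, however, there is an infinite set of finite mass in which \emph{almost every} list succeeds for any given member of the segment.

\begin{prop}\label{escape}
Assume that $\cov(\cM)<\fb$. For suitable $D$ and $\eps$, there is an escaping sequence of length $\cov(\cM)$.
\end{prop}
\begin{proof}
Let $\kappa=\cov(\cM)$, and let $R=\{r_\eta:\eta<\kappa\}$ be as in Theorem \ref{bar}. Partition $\N$ into intervals $I_n$ with $|I_n|=2^n$. A \emph{guess of level $n$} is a function from $I_n$ to $\N$. Let $D$ be the countable set of all nonempty finite sets of guesses, and for $d\in D$ put
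$$\eps(d)=\sum_{t\in d}2^{-\operatorname{level}(t)}.$$

Fix $\xi<\kappa$. For each $\eta$, the functions agreeing with $r_\eta$ on infinitely many intervals $I_n$ form a comeager subset of $\NN$. As $|\xi|<\cov(\cM)$, there is $g_\xi\in\NN$ such that the sets
$$\{n: g_\xi\rest I_n=r_\eta\rest I_n\},\qquad\eta<\xi,$$
are all infinite. As $|\xi|<\fb$, there is an interval partition $\{J^\xi_j:j\in\N\}$ such that each of these sets meets almost all $J^\xi_j$. Define
$$d^\xi_j=\{g_\xi\rest I_n:n\in J^\xi_j\}\in D,\qquad A_\xi=\{d^\xi_j:j\in\N\}.$$
Then $A_\xi$ is infinite, and its mass is $\sum_n2^{-n}=2$.

Let $E\sbst D$ have finite mass, and let $T_n$ be the set of guesses of level $n$ which belong to some member of $E$. Then
$$\sum_n2^{-n}|T_n|\le\eps(E)<\infty,$$
so that $|T_n|\le|I_n|$ for almost all $n$. For each such $n$, assign distinct points of $I_n$ to the members of $T_n$. Take $g\in\NN$ which agrees with each of these guesses at its assigned point. There is $\eta<\kappa$ such that $r_\eta(m)\neq g(m)$ for almost all $m$. Consequently, $r_\eta\rest I_n\notin T_n$ for almost all $n$.

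Let $\xi>\eta$. For almost all $j$, there is $n\in J^\xi_j$ with $r_\eta\rest I_n\in d^\xi_j$. Hence $d^\xi_j\notin E$ for almost all $j$, that is, $E\cap A_\xi$ is finite.
\end{proof}

In the case $\fb\le\cov(\cM)$ we use the following sets of reals. Those in (1) are the $\fb$-scale sets, which are also the sets used in \cite{RTZ}.

\begin{thm}\label{known}\mbox{}
\begin{enumerate}
\item \textup{(Bartoszy\'nski--Tsaban \cite{BT})} If $\fb\le\cov(\cM)$, then there is $X\sbst\{0,1\}^\N$ of cardinality $\fb$ whose finite powers all have the Hurewicz and Rothberger properties.
\item \textup{(Orenshtein--Tsaban \cite{OT})} If $\fp=\fb$, then there is a $\gamma$-set $X\sbst\{0,1\}^\N$ of cardinality $\fb$.
\end{enumerate}
\end{thm}

We pass from sets of reals to ideals by Nyikos's Cantor tree construction \cite{Ny89}. Let $D$ be the set of finite binary sequences, with $\eps(t)=2^{-|t|}$. For an infinite $X\sbst\{0,1\}^\N$, let $\cI(X)$ be the weighted ideal generated by the finite sets and the branches $\{x\rest k:k\in\N\}$, $x\in X$. Each of its members contains only finitely many branches, so $\cof(\cI(X))=|X|$.

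\begin{lem}\label{tree}
If all finite powers of $X$ have the Hurewicz and Rothberger properties, then $\cI(X)$ satisfies $(*)$. If $X$ is a $\gamma$-set, then $\cI(X)$ satisfies $(\gamma)$.
\end{lem}
\begin{proof}
For a finite $s\sbst D$, let $\chi_s\in C_p(X)$ be the characteristic function of the set of points whose branch meets $s$. Let $\{S_n\}_{n\in\N}$ be admissible. Then $0$ is in the closure of $\{\chi_s:s\in S_n\}$ for each $n$. Recall that finite subsets of $D$ are disjoint from almost all terms of any selection, so only finite unions of branches need be considered.

If $X$ is a $\gamma$-set, then $C_p(X)$ is strictly Fr\'echet \cite{GN}, and a selection with $\chi_{s_n}\to0$ is as required.

If all finite powers of $X$ have Rothberger's property, then $C_p(X)$ has strong countable fan tightness \cite{Sakai}. Apply it separately on each of infinitely many disjoint infinite sets of indices. This yields $s_n\in S_n$ such that for all $k$ and all $\vec x\in X^k$, the set
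$$N(\vec x)=\{n:\chi_{s_n}(x_1)=\dots=\chi_{s_n}(x_k)=0\}$$
is infinite. Its increasing enumeration depends continuously on $\vec x$. Continuous images of Hurewicz spaces in $\NN$ are bounded, and so are countable unions of bounded sets. Thus, if all $X^k$ have the Hurewicz property, there is an interval partition such that each $N(\vec x)$ meets almost all of its intervals.
\end{proof}

If $\cov(\cM)<\fb$, combine Proposition \ref{escape} with Lemma \ref{glue}. Otherwise $\add(\cM)=\fb$, and we combine Theorem \ref{known} with Lemma \ref{tree}. In either case we arrive at the following.

\begin{prop}\label{ideal}
There is a weighted ideal of cofinality $\add(\cM)$ which satisfies $(*)$, and which satisfies $(\gamma)$ if $\fp=\add(\cM)$.\hfill\qed
\end{prop}

By Lemma \ref{transfer}, Theorem \ref{main} is proved, and Problem \ref{prob}(2) has a negative answer. Sets of cardinality less than $\cov(\cM)$ have strong measure zero, so Borel's Conjecture implies that $\cov(\cM)=\aleph_1$. The latter implies that $\fp=\add(\cM)$. This settles Problem \ref{prob}(1).

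\begin{cor}\label{bc}
Assume that $\cov(\cM)=\aleph_1$; for example, assume Borel's Conjecture. Then each countable topologizable group has a nonmetrizable, strictly Fr\'echet group topology.\hfill\qed
\end{cor}

In particular, there are such groups in models where all $\gamma$-sets are countable. It also follows that the hypothesis $\fp=\add(\cM)$, which suffices for groups, cannot replace $\fp=\fb$ in the construction of a $\gamma$-set of cardinality $\fp$.

\begin{cor}\label{nec}
If all countable Fr\'echet groups are metrizable, then
$$\aleph_1=\fp<\add(\cM).$$
\end{cor}
\begin{proof}
If $\aleph_1<\fp$, apply Lemmas \ref{small} and \ref{transfer} to $\cI(X)$ for any $X$ of cardinality $\aleph_1$. If $\fp=\add(\cM)$, apply Theorem \ref{main}.
\end{proof}

The model of \cite{HR14} is obtained by a finite support iteration of $\sigma$-centered forcing notions over a model of the Continuum Hypothesis, and thus satisfies $\add(\cN)=\cov(\cN)=\aleph_1$. The other eight cardinal characteristics in Cicho\'n's diagram are at least $\add(\cM)$. Hence, for a characteristic $\fx$ in that diagram, the hypothesis $\fx=\aleph_1$ implies a positive answer to Malykhin's Problem if, and only if, $\fx$ is neither $\add(\cN)$ nor $\cov(\cN)$. The new cases are $\add(\cM)$, $\cov(\cM)$, and $\operatorname{non}(\cN)$.

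\section{Reformulation for locally convex spaces}

A weighted ideal also defines a function space, which can take the place of $C_p(X)$. Fix a weighted ideal $\cI$ on $D$. For $x\in\R^D$, let
$$\|x\|=\sum_{d\in D}\eps(d)|x(d)|.$$
Let $\Lambda(\cI)$ be the space of all $x$ such that $\|x\|<\infty$ and $x\rest A\in c_0(A)$ for each $A\in\cI$. Give it the locally convex topology whose basic neighborhoods of $0$ are
$$V(A,r)=\Bigl\{x\in\Lambda(\cI):\|x\|<r\text{ and }\sup_{d\in A}|x(d)|<r\Bigr\},\qquad A\in\cI,\ r>0.$$
A Cauchy net converges in the weighted $\ell_1$ norm and in each $c_0(A)$, and the limits agree coordinatewise. Thus, $\Lambda(\cI)$ is complete. The finitely supported functions form a dense separable subspace $\Lambda_0(\cI)$.

Testing on characteristic functions of singletons shows that $A\sm B$ is finite whenever $V(B,r)\cap\Lambda_0(\cI)\sbst V(A,1)$. Hence, if $\cof(\cI)$ is uncountable, both spaces have character, and therefore weight, $\cof(\cI)$.

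\begin{thm}\label{lcs}
There is a separable locally convex space of weight $\add(\cM)$ which has strong countable fan tightness and the Reznichenko property, and which is strictly Fr\'echet if $\fp=\add(\cM)$.
\end{thm}
\begin{proof}
Take $\Lambda_0(\cI)$, for $\cI$ as in Proposition \ref{ideal}. Assume that $0\in\cl{C_n}$ for all $n$. For $x$ with $\|x\|<4^{-n}$, the finite set
$$s_n(x)=\{d\in D:|x(d)|\ge2^{-n}\}$$
has mass at most $2^{-n}$. It is disjoint from $A$ if $x\in V(A,4^{-n})$. Conversely, if it is disjoint from $A$, then $x\in V(A,2^{1-n})$. Thus, the families
$$S_n=\{s_n(x):x\in C_n,\ \|x\|<4^{-n}\}$$
form an admissible sequence, and we conclude as in the last two paragraphs of the proof of Lemma \ref{transfer}.
\end{proof}

For a set of reals $X$, the space $C_p(X)$ is complete only when it is metrizable. Escaping sequences of length $\omega_1$ give complete examples, which also behave well in products.

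A space $Y$ is \emph{strongly Fr\'echet} if it satisfies the definition of strictly Fr\'echet for decreasing sequences $\{C_n\}_{n\in\N}$. All Fr\'echet groups are strongly Fr\'echet \cite{Ny81}. If $\fb=\aleph_1$, there is an uncountable set of reals $X$ such that $C_p(X)\times Y$ is Fr\'echet for all strongly Fr\'echet $Y$ \cite{MTZ}. The hypothesis of the next theorem follows from Borel's Conjecture, since $\fb=\aleph_1$ yields an uncountable strong measure zero set by Theorem \ref{known}.

\begin{thm}\label{complete}
Assume that $\cov(\cM)=\aleph_1<\fb$. There is a complete, separable, nonmetrizable locally convex space $\Lambda$ such that $\Lambda\times Y$ is Fr\'echet for each strongly Fr\'echet space $Y$. In particular, $\Lambda$ is Fr\'echet.
\end{thm}
\begin{proof}
Let $\{A_\xi\}_{\xi<\omega_1}$ be escaping, and $\Lambda=\Lambda(\cI_{\omega_1})$. By homogeneity of $\Lambda$, it suffices to consider $C\sbst\Lambda\times Y$ and a point $(0,y)\in\cl{C}$.

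Fix $\beta<\omega_1$, and an increasing sequence $\{B_n\}_{n\in\N}$ cofinal in $\cI_\beta$. The projections to $Y$ of the sets $C\cap(V(B_n,4^{-n})\times Y)$ decrease, and have $y$ in their closures. Thus, there are $(x_n,y_n)\in C$ with $x_n\in V(B_n,4^{-n})$ and $y_n\to y$. The set
$$E=\bigcup_n\{d\in D:|x_n(d)|\ge2^{-n}\}$$
has finite mass. Take $\beta'>\beta$ such that $E\cap A_\xi$ is finite for all $\xi\ge\beta'$. The functions $x_n$ converge to $0$ pointwise, uniformly on $D\sm E$, and uniformly on each member of $\cI_\beta$. Hence they converge to $0$ uniformly on $A_\xi$ for each $\xi\notin[\beta,\beta')$.

Repeating this, we get $\beta_0<\beta_1<\dots<\omega_1$ and sequences $\{(x^i_n,y^i_n)\}_{n\in\N}$ in $C$, such that for each $i$, $y^i_n\to y$, $\|x^i_n\|\to0$, and $x^i_n\to0$ uniformly on $A_\xi$ for all $\xi\notin[\beta_i,\beta_{i+1})$. Let $\cB$ be as in the proof of Lemma \ref{glue}. For each $B\in\cB$, there is $f_B\in\NN$ such that for almost all $i$,
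$$x^i_n\in V(B,2^{-i})\quad\text{for all }n\ge f_B(i).$$
Let $f$ eventually dominate all $f_B$. The sets $\{y^i_n:i\ge m,\ n\ge f(i)\}$, $m\in\N$, decrease and have $y$ in their closures. Choose $i_m\ge m$ and $n_m\ge f(i_m)$ such that $y^{i_m}_{n_m}\to y$. Then $(x^{i_m}_{n_m},y^{i_m}_{n_m})\to(0,y)$.
\end{proof}

\section{Concluding remarks and open problems}

By \cite{HR14}, the hypothesis in Theorem \ref{main}(3) cannot be omitted. Proposition \ref{escape}, however, does not involve $\fp$. In Lemma \ref{glue} this cardinal is needed only to handle the initial segments of an escaping sequence.

\begin{prob}
Does $\cov(\cM)<\fb$ imply that there is a nonmetrizable countable Fr\'echet group?
\end{prob}

An uncountable $\gamma$-set yields precompact examples \cite{HR12}. Our construction does not address precompactness.

\begin{prob}
Does $\cov(\cM)=\aleph_1$ imply that there is a nonmetrizable countable precompact Fr\'echet group?
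\end{prob}

Recall that a space has the property $\alpha_2$ if, given countably many nontrivial sequences converging to the same point, one can choose a term from each so as to obtain a sequence converging to that point. The spaces constructed here from escaping sequences have character less than $\fb$, and therefore have this property. Thus, the version for groups of the last problem of \cite{RTZ} is left open. By Theorem \ref{main}, it cannot be solved by making all the groups concerned metrizable.

\begin{prob}
Is there, in ZFC, a countable group with strong countable fan tightness and the Reznichenko property which fails to have the property $\alpha_2$?
\end{prob}

\end{document}
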